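\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{{\rm d}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\nb}{{\bar n}}
\newcommand{\Oe}{\Omega_{\rm eff}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}

\title{The Thrust Power Correction at Next-to-Leading\\ Logarithmic Order with Hadron Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the leading hadronization correction to the dijet thrust distribution at next-to-leading logarithmic (NLL) order, in the planar limit and with exact dependence on hadron masses. The one-loop Wilson coefficient is obtained in full and requires no new matrix element. The matrix element obeys a BFKL equation in the hadron transverse momentum whose virtual term is cut at the transverse mass. This reproduces the known mass-dependent anomalous dimension on the eikonal spectrum, but shows that it does not exponentiate. We diagonalize the evolution and decompose thrust into its eigenmodes in closed form. At leading power in $\tau$, the result determines the dependence of the power correction on $\tau$ and $Q$, which dijet fits for $\alpha_s(m_Z)$ have modeled. No new fit is performed.
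\end{abstract}

\section{Introduction}

Thrust fits that describe hadronization by a QCD matrix element $\Omega_1$ give a strong coupling well below the world average~\cite{Abbate,TaskForce}. In the dijet window $(6\,{\rm GeV})/Q\le\tau\le0.15$, Ref.~\cite{Source} found $\alpha_s(m_Z)=0.1142\pm0.0012$, which became $0.1136\pm0.0012$ in the final analysis~\cite{Benitez}. In response to calculations in the 3-jet region~\cite{Caola,NZ}, Ref.~\cite{Source} multiplied $\Omega_1$ by a model function $\bar\zeta(\tau)$, independent of $Q$ and flat below $\tau=0.11$, and obtained from it an uncertainty of $\pm0.0004$.

It has since been found that the power correction scales anomalously. The first-order effect of an additional gluon was studied in Refs.~\cite{DH,BEM}. The leading logarithms (LL) were summed in the planar limit in Ref.~\cite{FC}, and Ref.~\cite{ChenLi} identified the exponent with the anomalous dimension of the BFKL detector, which is now known at two loops~\cite{TwoLoop}. This simple scaling holds for massless particles, or in the D-scheme, where each hadron is decayed isotropically to a massless pair. Measured thrust uses massive hadrons. For these, Ref.~\cite{SW} derived a logarithmic enhancement and Ref.~\cite{MST} a multiplicative one-loop anomalous dimension, while Ref.~\cite{FC} observed a strong mass dependence numerically. The ${\cal O}(\alpha_s)$ correction to the $\Omega_1$ term is still treated as involving an independent matrix element~\cite{JLS}.

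Here we obtain the NLL power correction for thrust with massive hadrons. The new results are the one-loop coefficient, Eqs.~\eqref{eq:match} and \eqref{eq:cD}, the evolution of the mass-dependent matrix element, Eq.~\eqref{eq:rge}, the mode decomposition, Eq.~\eqref{eq:split}, and their combination, Eq.~\eqref{eq:final}. The two-loop eigenvalue is taken from the literature. The link between soft massive particles and BFKL evolution, and its one-loop solution by Legendre functions, go back to work on heavy-quark multiplicities~\cite{MM}.

\section{Dijet Factorization Formula}\label{sec:fact}

Let a soft hadron have mass $m$, transverse momentum $\bm p$ and rapidity $y$, and set $m_T(p)=\sqrt{m^2+p^2}$. It contributes to $Q\tau$ the amount
\begin{equation}
f(p,y)=|\vec P|-|P_z|=\sqrt{m_T^2\cosh^2y-m^2}-m_T|\sinh y|\,.
\end{equation}
For $\tau\ll1$ the Laplace transform $\tilde\sigma(u)=\int\dd\tau\,e^{-uQ\tau}\dd\sigma/\dd\tau$ is a product of hard, jet and soft functions~\cite{Abbate}. The soft function $S(u)$ is the average of $\exp(-u\sum f)$ in the presence of Wilson lines along $n$ and $\nb$. In the tail region we define $\Oe$ by
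\begin{equation}\label{eq:def}
\tilde\sigma(u)=\tilde\sigma_{\rm pert}(u)\,\bigl[1-2u\,\Oe(M)+\dots\bigr]\,,\qquad M=e^{-\gamma_E}/u\,,
\end{equation}
where the dots are higher powers of $u\Lambda_{\rm QCD}$. A fixed shape function corresponds to a constant $\Oe=\Omega_1$. By NLL we mean all terms $\alpha_s^kL^k$ and $\alpha_s^{k+1}L^k$ in $\Oe$, with $L=\ln(M/\Lambda_{\rm QCD})$. We write $\ab=\alpha_s(\mu)N_c/\pi$.

\subsection{Operator Expansion beyond Tree Level}

We take two standard properties as input.
\begin{enumerate}
\item Partons emitted at the scale $M$ act as light-like Wilson lines for softer radiation~\cite{CH,BNRS}.
\item For $N_c\to\infty$ at fixed $n_f/N_c$, the average over these lines is a product of averages $U_{ij}$ for color-connected pairs~\cite{BMS,CH}. Corrections of relative order $1/N_c^2$ are neglected throughout.
\end{enumerate}
We use the Lorentz-invariant scheme of Ref.~\cite{CH}, whose one-loop counterterm is eikonal emission with transverse momentum $k<\mu$ relative to the emitting dipole. With a gluon labeled $0$ at rapidity $\eta$, the soft function through ${\cal O}(\alpha_s)$ is
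\begin{equation}\label{eq:S}
S=S_{\rm pert}\,U_{n\nb}+\ab\int\!\dd\eta\int_0^\infty\!\frac{\dd k}{k}
\Bigl[e^{-uke^{-|\eta|}}-\theta(\mu-k)\Bigr]\bigl(U_{n0}U_{0\nb}-U_{n\nb}\bigr)\,.
\end{equation}
The virtual terms are fixed by requiring $S=S_{\rm pert}$ for $U_{ij}=1$. The $k$ integral equals $\ln(M/\mu)+|\eta|$. Expanding $U_{ij}=1-us_{ij}+\dots$, where $s_{ij}$ is the mean of $\sum f$ for the dipole $ij$, gives
\begin{equation}\label{eq:ope}
2\Oe(M)=s_{n\nb}+\ab\int\!\dd\eta\,\Bigl[\ln\frac M\mu+|\eta|\Bigr]\bigl(s_{n0}+s_{0\nb}-s_{n\nb}\bigr)+{\cal O}(\alpha_s^2)\,.
\end{equation}

By boost invariance~\cite{LS,MST}, the spectrum $\rho_h(p;\mu)=\dd N_h/(\dd y\,\dd^2\bm p)$ of hadron species $h$ from the $n\nb$ dipole does not depend on $y$. Hence
\begin{equation}
s_{n\nb}=\langle w\rangle\,,\qquad w(p)=\int\!\dd y\,f(p,y)\,,\qquad
\langle X\rangle\equiv\sum_h\int\!\dd^2\bm p\;\rho_h(p;\mu)\,X(p)\,.
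\end{equation}
The function used in Ref.~\cite{MST} is $\Omega_1(r)=\langle m_T\,\delta(r-p/m_T)\rangle$. The spectrum has a perturbative tail that falls as $1/p^2$ up to logarithms. The resulting linear divergence of $\langle w\rangle$ is dropped, as in dimensional regularization.

\subsection{One-Loop Coefficient with Hadron Masses}\label{sec:oneloop}

Every dipole is a Lorentz transform of $n\nb$, so $\rho_h$ determines all the $s_{ij}$. Let $P^+=m_Te^y$. The transformation
\begin{equation}\label{eq:null}
P^+\to P^+,\qquad \bm p\to\bm p'=\bm p+\bm q\,,\qquad \bm q=\bm z_0P^+,\qquad|\bm z_0|=e^{-\eta},
\end{equation}
fixes $\nb$ and takes $n$ to the direction of the gluon. The transformed hadron has rapidity $\eta+\lambda'$, where $\lambda'=\ln[q/m_T(p')]$. Using $\dd y=\dd q/q$ and averaging over azimuth,
\begin{equation}\label{eq:s0}
s_{0\nb}(\eta)=\Bigl\langle\int\!\frac{\dd^2\bm q}{2\pi q^2}\,f(p',\eta+\lambda')\Bigr\rangle\,,\qquad s_{n0}(\eta)=s_{0\nb}(-\eta)\,.
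\end{equation}

At large $q$ the azimuthal average of $f$ is $qe^{-|\eta|}+{\cal O}(1/q)$. The first term is momentum collinear to the gluon, which Eq.~\eqref{eq:S} has already counted. Its integral is a pure power divergence and is dropped. There is no logarithmic divergence, so the remainder is unambiguous. With this rule the four-momentum radiated by any dipole integrates to zero, so momentum is conserved.

For an even weight $g(\eta)$, the second relation in Eq.~\eqref{eq:s0} implies
\begin{equation}\label{eq:sym}
\int\!\dd\eta\,g\,(s_{n0}+s_{0\nb}-s_{n\nb})=2\int\!\dd\eta\,g\,\bigl[s_{0\nb}(\eta)-\theta(\eta)\langle w\rangle\bigr]\,.
\end{equation}
Set $\lambda=\ln[q/m_T(p)]$ and consider
\begin{equation}
b(\eta)=\int\!\frac{\dd^2\bm q}{2\pi q^2}\,\theta(m_T-q)\,f(p,\eta+\lambda)=\int_{-\infty}^\eta\!\dd y\,f(p,y)\,.
\end{equation}
Because $f$ is even in $y$, the difference $b(\eta)-\theta(\eta)w$ is odd in $\eta$, and it decays exponentially. We may therefore replace $\theta(\eta)w$ by $b(\eta)$ in Eq.~\eqref{eq:sym}. The two terms then cancel as $q\to0$, and the $\eta$ integral can be done first. Taking $g=1$ and $g=|\eta|$ turns Eq.~\eqref{eq:ope} into
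\begin{align}
2\Oe(M)&=\Bigl\langle w+\ab\Bigl[\ln\frac M\mu\;\cK w+c\Bigr]\Bigr\rangle+{\cal O}(\alpha_s^2)\,,\label{eq:match}\\[3pt]
(\cK w)(p)&=\int\!\frac{\dd^2\bm q}{\pi q^2}\,\bigl[w(p')-\theta(m_T-q)\,w(p)\bigr]\,,\nonumber\\[3pt]
c(p)&=\int\!\frac{\dd^2\bm q}{\pi q^2}\int\!\dd y\,\bigl[\,|y-\lambda'|\,f(p',y)-\theta(m_T-q)\,|y-\lambda|\,f(p,y)\bigr]\,.\nonumber
\end{align}
This is the complete one-loop coefficient. By dimensional analysis, $w$, $\cK w$ and $c$ are each $m_T$ times a function of $r=p/m_T$. The only non-perturbative input is thus the tree-level function $\Omega_1(r)$.

\subsection{Resummation}\label{sec:resum}

The logarithmic term in Eq.~\eqref{eq:match} takes the same form for any weight $f$ that is even in $y$, and $\cK$ is a symmetric operator. Independence of $\mu$ therefore requires
\begin{equation}\label{eq:rge}
\frac{\dd\rho_h(p)}{\dd\ln\mu}=\ab\int\!\frac{\dd^2\bm q}{\pi q^2}\,\bigl[\rho_h(|\bm p+\bm q|)-\theta(m_T-q)\,\rho_h(p)\bigr]+{\cal O}(\alpha_s^2)\,.
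\end{equation}
For $m=0$ this is the forward BFKL equation.

Ref.~\cite{MST} obtained instead $\dd\Omega_1(r)/\dd\ln\mu=-\ab\ln(1-r^2)\,\Omega_1(r)$. To compare, apply $\cK$ to the lowest-order eikonal spectrum $1/m_T^2$. The azimuthal average of the real term is $[q^4+2(m^2-p^2)q^2+m_T^4]^{-1/2}$. For $q^2>\epsilon$ it integrates to $m_T^{-2}\ln[m_T^4/(\epsilon m^2)]$, while the virtual term gives $-m_T^{-2}\ln(m_T^2/\epsilon)$. Thus
\begin{equation}
\cK\,m_T^{-2}=m_T^{-2}\ln(m_T^2/m^2)=-\ln(1-r^2)\,m_T^{-2}\,,
\end{equation}
which matches Ref.~\cite{MST} for every $r$. However, $\cK$ is not a multiplication operator. Applying it again at $p=0$ gives $m^{-2}\int_0^\infty\dd x\,\ln(1+x)/[x(1+x)]=\pi^2/(6m^2)$, where multiplicative running gives zero. The evolution does not exponentiate at fixed $r$.

Beyond one loop we use the following published result. Map directions to complex coordinates $z_i$ by stereographic projection. In the present scheme, the two-loop evolution kernel of $U_{12}$ is the conformal part of the next-to-leading Balitsky--Kovchegov kernel~\cite{CH,BC}. Its linearization, which evolves $s_{12}$, has the eigenfunctions
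\begin{equation}
E_{\gamma,\ell}=Z^{\gamma-\ell/2}\,\bar Z^{\gamma+\ell/2},\qquad Z=\frac{z_1-z_2}{(z_1-z)(z_2-z)}\,,\qquad{\rm Re}\,\gamma=\tfrac12\,.
\end{equation}
The eigenvalues are those of next-to-leading BFKL without the running-coupling term~\cite{BC,FL}. They read $\omega_\ell(\gamma)=\ab\chi_\ell+\ab^2\delta_\ell/4$, where, with $\bar\gamma=1-\gamma$,
\begin{align}
\chi_\ell&=2\psi(1)-\psi(\gamma+\ell/2)-\psi(\bar\gamma+\ell/2)\,,\qquad
\kappa=\frac{67}9-\frac{\pi^2}3-\frac{10n_f}{9N_c}\,,\nonumber\\
\delta_\ell&=\kappa\chi_\ell+6\zeta_3-\chi_\ell''-2\Phi_\ell(\gamma)-2\Phi_\ell(\bar\gamma)\nonumber\\
&\quad-\frac{\pi^2\cos\pi\gamma}{(1-2\gamma)\sin^2\pi\gamma}
\Bigl[\Bigl(3+\frac{2+3\gamma\bar\gamma}{3+4\gamma\bar\gamma}\Bigr)\mathbf 1_{\ell=0}-\frac{\gamma\bar\gamma}{2(3+4\gamma\bar\gamma)}\,\mathbf 1_{\ell=2}\Bigr]\,,\label{eq:eig}\\
\Phi_\ell(\gamma)&=\sum_{k\ge1}\frac{1}{d_k}\Bigl\{B_{k+\ell}+B_k+(-1)^k\Bigl[\psi'(k+\ell)-\psi'(k)-\frac{\psi(k+\ell)-\psi(k)}{d_k}\Bigr]\Bigr\}\,.\nonumber
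\end{align}
Here $d_k=k-1+\gamma+\ell/2$ and $B_k=-\sum_{j\ge0}(-1)^j/(k+j)^2$.

One can check that Eqs.~\eqref{eq:match} and \eqref{eq:eig} refer to the same scheme. A one-loop change of scheme shifts $\delta_\ell$ by a multiple of $\beta_0$, so it is enough to examine the $n_f$ term. A soft quark pair at rapidities $\eta_0,\eta_{0'}$ turns $s_{n\nb}$ into $s_{n0}+s_{0'\nb}$. Replace both rapidities by that of the pair. Since $s_{0\nb}(\eta)$ interpolates between $0$ and $s_{n\nb}$, the error integrated over the pair rapidity is $(\eta_{0'}-\eta_0)s_{n\nb}$. This averages to zero because the emission is symmetric between quark and antiquark. The remaining inclusive emission replaces $\ab$ in Eq.~\eqref{eq:S} by $\ab(k)[1+\kappa\ab/4]$~\cite{CMW}, which is the $n_f$ dependence of Eq.~\eqref{eq:eig}.

To transfer these eigenvalues to massive hadrons, set $x=p^2/m^2$. On functions of $x$ alone, the Laplacian of the hyperboloid of four-velocities $P/m$ is $4{\cal L}$, with ${\cal L}=\partial_x\,x(1+x)\,\partial_x$. Up to normalization, the only solution of ${\cal L}\varphi=\gamma(\gamma-1)\varphi$ regular at $x=0$ is the Legendre function $P_{-\gamma}(1+2x)$.

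Let $n_z$ be the null vector in the direction $z$. Then $(P\cdot n_z)^{2\gamma-2}$ is an eigenfunction of the Laplacian with eigenvalue $4\gamma(\gamma-1)$. Its Lorentz-invariant integral against $E_{\gamma,0}$ converges for ${\rm Re}\,\gamma<1$. It can depend on $P$ only through the value of $x$ relative to the dipole $12$, so
\begin{equation}\label{eq:legendre}
\int\!\dd^2z\;(P\cdot n_z)^{2\gamma-2}\,E_{\gamma,0}\;\propto\;P_{-\gamma}(1+2x)\,.
\end{equation}
Evaluating at $x=0$ shows that the constant is proportional to $\Gamma(1-\gamma)/\Gamma(3/2-\gamma)$, which is nonzero. Hence $\cP_\nu(x)\equiv P_{-1/2+i\nu}(1+2x)$ is a superposition of eigenfunctions with a common eigenvalue. The $\cP_\nu$ are complete by the Mehler--Fock theorem, and the evolution is solved by
\begin{align}
\tilde\rho_h(\nu;\mu)&\equiv\int\!\dd^2\bm p\;\cP_\nu(x)\,\rho_h(p;\mu)
=\tilde\rho_h(\nu;\mu_0)\exp\int_{\mu_0}^\mu\!\frac{\dd\mu'}{\mu'}\,\omega_0(\tfrac12+i\nu)\,,\label{eq:sol}\\
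\rho_h(p;\mu)&=\frac{2}{\pi m_h^2}\int_0^\infty\!\dd\nu\;\nu\tanh(\pi\nu)\,\cP_\nu(x)\,\tilde\rho_h(\nu;\mu)\,.\nonumber
\end{align}
The moments $\tilde\rho_h$ converge, since $|\cP_\nu|\le\cP_0={\cal O}(p^{-1}\ln p)$.

\section{Treatment of the Power Correction and Results}

\subsection{Effect of hadron masses}

In the D-scheme a hadron is replaced by the energy flow $m^4/[4\pi(P\cdot n_z)^3]$, with $n_z^0=1$. The scalar transverse momentum of this flow is the integral in Eq.~\eqref{eq:legendre} at $\gamma=-1/2$, and equals $\pi m/4$ for a hadron at rest. Since $\int\dd y\,e^{-|y|}=2$, the thrust weight in this scheme is $w_D=(\pi m/2)P_{1/2}(1+2x)$. We define $2\Omega_1^D=\langle w_D\rangle$. The weight of ordinary thrust has the exact decomposition
\begin{equation}\label{eq:split}
w=w_D+m\int_0^\infty\!\dd\nu\,A(\nu)\,\cP_\nu(x)\,,\qquad
A(\nu)=\frac1{1+\nu^2}\Bigl[\frac1{\cosh\pi\nu}-\frac{\tanh\pi\nu}{\nu}\Bigr]\,.
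\end{equation}

To prove this, write $w=2m_T-\int\dd y\,(P^0-|\vec P|)$. For the first term we use
\begin{equation}\label{eq:mT}
2\sqrt{1+x}=\frac\pi2P_{1/2}(1+2x)+\int_0^\infty\!\frac{\dd\nu\;\cP_\nu(x)}{(1+\nu^2)\cosh\pi\nu}\,.
\end{equation}
The operator ${\cal L}-3/4$ maps both sides to $-1/(2\sqrt{1+x})$. On the right this follows from $({\cal L}-3/4)\cP_\nu=-(1+\nu^2)\cP_\nu$ and the standard transform $\int_0^\infty\dd\nu\,\cP_\nu/\cosh\pi\nu=1/(2\sqrt{1+x})$. The two sides thus differ by a multiple of $P_{1/2}(1+2x)\simeq4\sqrt x/\pi$. Both grow as $2\sqrt x$, so the multiple is zero.

For the second term set $P^0=m\cosh\varrho$. The sine transform of $1-e^{-2\varrho}$ gives
\begin{equation}\label{eq:Ep}
\frac{P^0-|\vec P|}{m}=e^{-\varrho}=\frac2\pi\int_0^\infty\!\frac{\dd\nu}{1+\nu^2}\;\frac{\sin2\nu\varrho}{2\nu\sinh\varrho}\,.
\end{equation}
The last factor is an eigenfunction of the Laplacian with eigenvalue $-1-4\nu^2$, so its integral over $y$ is a multiple of $\cP_\nu(x)$. At $x=0$ one has $\varrho=|y|$, which fixes the multiple to $\pi\tanh(\pi\nu)/(2\nu)$. Together with Eq.~\eqref{eq:mT} this proves Eq.~\eqref{eq:split}.

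The linear divergence of $\langle w\rangle$ lies entirely in $\Omega_1^D$, because the remaining modes are convergent moments. These modes also scale differently. At LL let $t=(2N_c/\beta_0)\ln[\alpha_s(\mu_0)/\alpha_s(\mu)]$, with $\beta_0=(11N_c-2n_f)/3$. The eigenvalue $\chi_0=4\ln2-14\zeta_3\nu^2+\dots$ is largest at $\nu=0$, where $A=1-\pi$. For $t\to\infty$, Laplace's method gives
\begin{equation}
\langle w-w_D\rangle=(1-\pi)\sqrt{\frac{\pi}{56\zeta_3t}}\;e^{4t\ln2}\Bigl[\sum_hm_h\,\tilde\rho_h(0;\mu_0)+{\cal O}(1/t)\Bigr]\,.
\end{equation}
The asymptotic LL power of $\ln\mu$ is therefore $8N_c\ln2/\beta_0\simeq2.17$ for $n_f=5$. Keeping only the collinear pole, $\chi_0\to1/\gamma=2$, would give the value $4N_c/\beta_0\simeq1.57$ of Ref.~\cite{SW}.

\subsection{The massless part}

The decay commutes with Lorentz transformations, so the D-scheme part follows from Sec.~\ref{sec:oneloop} with $m=0$. With $\bm z=\bm p'/P^+$ in Eq.~\eqref{eq:null}, one has $f=P^+\min(1,|\bm z|^2)$ and $P^+=p/|\bm z-\bm z_0|$. Therefore $s_{0\nb}=\Omega_1^D\,G(\xi)$, where $\xi=e^{-\eta}$ and
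\begin{equation}\label{eq:G}
G(\xi)=\int\!\frac{\dd^2\bm z}{2\pi}\,\frac{\min(1,|\bm z|^2)}{|\bm z-\bm z_0|^3}=2\int_0^\infty\!\dd k\,J_2(k)J_0(k\xi)\,.
\end{equation}
The second form uses the Fourier transforms $-|\bm k|$ of $1/(2\pi|\bm z|^3)$ and $4\pi J_2(k)/k^2$ of $1-\min(1,|\bm z|^2)$. For $\xi<1$ the Bessel integral is $2\,{}_2F_1(\tfrac32,-\tfrac12;1;\xi^2)$, an elliptic function of the type found in Ref.~\cite{Caola}. Its Mellin transform is
\begin{equation}
\int_0^\infty\!\dd\xi\,\xi^{j-1}G=\frac{\Gamma(\frac j2)\,\Gamma(\frac{3-j}2)}{\Gamma(1-\frac j2)\,\Gamma(\frac{3+j}2)}
=\frac2j+\chi_D+\frac{\chi_D^2}4\,j+{\cal O}(j^2)\,,\qquad\chi_D=-4(1-\ln2)\,.
\end{equation}
Hence $\int\dd\eta\,[G-2\theta(\eta)]=\chi_D$, the known LL coefficient~\cite{DH,BEM,FC,ChenLi}, and $\int\dd\eta\,\eta\,[G-2\theta(\eta)]=-\chi_D^2/4$. By Eq.~\eqref{eq:sym}, the one-loop constant multiplying $\Omega_1^D$ is $c_D=\int\dd\eta\,|\eta|\,[G-2\theta(\eta)]$. We write $|\eta|=2\eta\,\theta(\eta)-\eta$ and integrate the hypergeometric series term by term:
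\begin{equation}\label{eq:cD}
c_D=4(1-\ln2)^2-\sum_{k\ge1}\frac{2k+1}{(2k-1)\,k^2\,16^k}\binom{2k}{k}^{\!2}=-0.4618\,.
\end{equation}

For a general dipole, Lorentz covariance replaces $|\bm z-\bm z_0|^{-3}$ in Eq.~\eqref{eq:G} by $|Z|^3$. This is $E_{3/2,0}$, which lies off the line ${\rm Re}\,\gamma=1/2$. No analytic continuation is needed, however, since $\partial_z^2Z^{-1/2}=-Z^{3/2}/4$ implies
\begin{equation}
|Z|^3=-4\,\partial_z^2E_{1/2,2}\,.
\end{equation}
This also holds at $z=z_{1,2}$, because no rotation-invariant contact term has degree $-3$. The derivative commutes with the evolution, which acts on $z_1$ and $z_2$. Thus $\Omega_1^D$ runs multiplicatively with the eigenvalue $\omega_2(1/2)$, and indeed $\chi_2(1/2)=\chi_D$. With $\Phi_2(1/2)=0.5464$, Eq.~\eqref{eq:eig} gives
\begin{equation}
\delta_D\equiv\delta_2(\tfrac12)=\kappa\chi_D+32-22\zeta_3+\frac{\pi^3}{64}-4\Phi_2(\tfrac12)=\kappa\chi_D+3.854\,.
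\end{equation}
As a check, the $\ell=0$ formula continued to $\gamma=3/2$ gives the same value. Its trigonometric term tends to $\pi^3/64$, and $\Phi_0(3/2)+\Phi_0(-1/2)=-1.323+2.416$ agrees with $2\Phi_2(1/2)$.

We integrate the evolution using $\dd a/\dd\ln\mu=-2a^2(\beta_0+\beta_1a)$, where $a=\alpha_s/4\pi$, and include the one-loop coefficient. With $\hat\Omega$ the constant of integration, the result at NLL is
\begin{equation}\label{eq:OD}
\ln\frac{\Oe^D(M)}{\hat\Omega}=-\frac{2N_c\chi_D}{\beta_0}\ln\alpha_s(\mu)
+\ab\Bigl[\chi_D\ln\frac M\mu+c_D-\frac{N_c\delta_D}{2\beta_0}+\frac{\beta_1\chi_D}{2\beta_0^2}\Bigr]\,.
\end{equation}

\subsection{Deviations from a constant shift}

Write the cumulative distribution as $\Sigma(\tau)=\Sigma_{\rm pert}(\tau-\Delta\tau)$. By Eq.~\eqref{eq:def}, its power correction is $-2/Q$ times the convolution of $\dd\sigma_{\rm pert}/\dd\tau$ with the inverse Laplace transform of $\Oe$. The inverse transform of $\ln(M/\mu)$ is the plus distribution $[1/k]_+$, subtracted at $k=\mu$.

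Choose $\mu=Q\tau$. In a term that is already ${\cal O}(\alpha_s)$ we may use $\dd\sigma_{\rm pert}/\dd\tau\propto\tau^{R'-1}$, where $R'=\dd\ln\Sigma_{\rm pert}/\dd\ln\tau$, since the variation of $R'$ costs a further power of $\alpha_s$. The convolution is then $\int_0^1\dd v\,[(1-v)^{R'-1}-1]/v=-\psi(R')-\gamma_E$. Up to ${\cal O}(\alpha_s^2)$ at fixed $R'$,
\begin{equation}\label{eq:shift}
\frac{Q\,\Delta\tau}{2}=\Bigl[\Oe-\bigl(\psi(R')+\gamma_E\bigr)\frac{\dd\Oe}{\dd\ln M}\Bigr]_{M=Q\tau}\,.
\end{equation}
At leading power in $\tau$, this takes the place of the model $\bar\zeta(\tau)\Omega_1$.

In the fixed-order regime $R'\simeq\ab\ln(1/\tau)$ is small and $\psi(R')\simeq-1/R'$. The massless part of Eq.~\eqref{eq:shift} then reduces to $\Omega_1^D[1-4(1-\ln2)/\ln(1/\tau)]$, the known small-$\tau$ limit of the 3-jet calculation~\cite{FC}. This logarithmic departure from a constant shift is therefore part of the dijet factorization formula itself.

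\subsection{Updated power correction}

We combine Eqs.~\eqref{eq:match}, \eqref{eq:split} and \eqref{eq:OD}. For the numbers we set $N_c=3$, $n_f=5$ and $\beta_1=116/3$, so that $\delta_D=1.03$. The NLL power correction to thrust is
\begin{align}
\Oe(M)&=\Oe^D(M)+\Oe^{\rm mass}(M)\,,\label{eq:final}\\[4pt]
\Oe^D(M)&=\hat\Omega\;\alpha_s(\mu)^{0.961}\exp\Bigl\{-\alpha_s(\mu)\Bigl[1.02+1.17\ln\frac M\mu\Bigr]\Bigr\}\,,\nonumber\\[4pt]
2\Oe^{\rm mass}(M)&=\sum_hm_h\int_0^\infty\!\dd\nu\,A(\nu)\Bigl[1+\ab\,\chi_0(\tfrac12+i\nu)\ln\frac M\mu\Bigr]\tilde\rho_h(\nu;\mu)
+\ab\,\langle c-c_Dw_D\rangle\,,\nonumber
\end{align}
where $\mu\sim M$ and $\rho_h$ is evolved with Eq.~\eqref{eq:sol}.

For $Q\le207$\,GeV, the window of Ref.~\cite{Source} spans $6\,{\rm GeV}\le Q\tau\le31$\,GeV. Table~\ref{tab} evaluates the second line of Eq.~\eqref{eq:final} at these two scales. The massless part falls by $22$--$24\%$ across the window, compared with $25$--$32\%$ at LL. The scale dependence is reduced by about a factor of three, and the NLL range lies just outside the LL one.

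\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline
$\mu/M$ & $\alpha_s(\mu)$, $M=6$\,GeV & $\alpha_s(\mu)$, $M=31$\,GeV & LL & NLL\\
\hline
$1/2$ & 0.231 & 0.154 & 0.68 & 0.78\\
$1$ & 0.191 & 0.136 & 0.72 & 0.76\\
$2$ & 0.163 & 0.121 & 0.75 & 0.76\\
\hline
\end{tabular}
\caption{The ratio $\Oe^D(31\,{\rm GeV})/\Oe^D(6\,{\rm GeV})$, with two-loop five-flavor running from $\alpha_s(m_Z)=0.1142$. The LL column omits the exponential in Eq.~\eqref{eq:final}.}
\label{tab}
\end{table}

Three further steps are needed before a comparison with data. First, Eq.~\eqref{eq:shift} omits terms that vanish as a power of $\tau$. For the massless part they can be added at ${\cal O}(\alpha_s)$ from Ref.~\cite{Caola}, but we have not computed them for the mass part. Second, the renormalon subtraction~\cite{Abbate} must be applied to $\Omega_1^D$ together with its Wilson coefficient. Third, the two parts converge very differently: $\omega_2(1/2)=\ab(-1.23+0.26\,\ab)$, whereas $\omega_0(1/2)=\ab(2.77-15.7\,\ab)$. The mass part inherits the large correction to the BFKL intercept, and at LEP scales it will need a collinear resummation of the kind introduced in Ref.~\cite{Salam}.

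\section{Conclusions}

We have derived the dijet power correction to thrust at NLL order in the planar limit, including hadron masses. It consists of one number with a well-converging anomalous dimension and a continuum of mass modes with known weights. Both are determined by $\Omega_1(r)$, whose evolution mixes different values of $r$. The massless part alone varies by nearly a quarter over the scales of the dijet fit window. A model that is independent of $Q$ and flat below $\tau=0.11$ does not probe this variation, so the uncertainty of $\pm0.0004$ derived from it does not account for the effect. We do not give a new value of $\alpha_s(m_Z)$, which requires a refit. That fit would be cleanest with data reanalyzed in the D-scheme, where the mass part is absent and the NLL power correction has a single free parameter.

\end{document}
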